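# Optimal Accountable Liveness in Partially Synchronous Consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a proof-of-stake blockchain confirms conflicting logs, a third of its nodes can be proved guilty. A stall is harder to punish, because a silent node looks like a slow one. Lewis-Pye, Neu, Roughgarden and Zanolini showed that stalls can be punished when most nodes are honest and the network is asynchronous for a fraction $x<1/2$ of the time. Their protocol identifies fewer culprits as $x$ and the adversary grow. They proved that such a loss is unavoidable for PBFT-style protocols, and conjectured that it is unavoidable for all protocols.

We disprove this conjecture. We give a protocol for $n=3\tau+1$ nodes that has the usual safety, liveness and latency under partial synchrony. It identifies $\tau+1$ corrupt nodes after any timely-liveness violation, for every $x<1/2$ and every corrupt minority. No protocol can guarantee more. Its certificates of guilt have no error probability and can be checked in polynomial time.

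## 1. Introduction

A consensus protocol promises *safety*, that honest nodes never confirm conflicting logs, and *liveness*, that submitted transactions get confirmed. With $n=3\tau+1$ nodes in a partially synchronous network, both promises can be kept against $\tau$ corrupt nodes and no more. Proof-of-stake systems also want to know whom to punish when a promise is broken. For safety this is well understood: conflicting logs can be made to expose $\tau+1$ nodes. A node that stalls the chain, however, need not sign anything incriminating.

Lewis-Pye et al. (2025) determined when such a node can be punished at all. They allow up to $a$ corrupt nodes, and a network that is asynchronous in at most a fraction $x$ of every long window. They show that a missed deadline can be blamed on someone if and only if $a<n/2$ and $x<1/2$. This leaves the question of how many nodes can be blamed, which determines how much stake an attack puts at risk. Their protocol identifies about
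$$\frac n3-\frac{2x}{1-x}\Big(a-\frac n3\Big)$$
nodes. For $a$ near $n/2$, this is $n/6$ at $x=1/3$, and it vanishes as $x$ approaches $1/2$. They prove an upper bound for PBFT-style protocols that matches at $x=1/3$, and they conjecture that it holds for every protocol.

In this paper we show that there is no such trade-off. Throughout the range $\tau<a<n/2$, $x<1/2$, one can identify $\tau+1$ nodes, and this is the most possible. So wherever liveness can be made accountable, it can be made as accountable as safety.

The starting point is that votes need not expire. We convict any node that is out of contact with a majority for half of the window. To keep the number of convictions at $\tau$ or below, the adversary must therefore let $2\tau+1$ nodes take part most of the time, although it can ensure that they are never all present together. If votes from different times can be combined, a round of voting then takes less than half of the window. Two rounds are enough to decide.

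The difficulty is that all these votes must be for the same value. We arrange that the first well-connected majority fixes a value, which every later proposal inherits. But majorities can overlap in corrupt nodes alone, so an absent node may already be locked on a different value. Its return would force a third round of voting, for which there is no time. We prevent this by letting a node lock only after several layers of acknowledgements. The main lemma shows that each layer beneath such a hidden lock exposes new equivocating nodes, so that a hidden lock would itself convict $\tau+1$ of them.

We then consider two variations. The definition of Lewis-Pye et al. lets up to $\tau$ honest nodes lag behind. If every honest node must meet the deadline, we still identify $\tau+1$ nodes for $x<1/3$. Also, our error-free protocol measures the network in periods whose length grows linearly with $n$. Allowing a small probability of error removes this dependence when $a/n$ is bounded away from $1/2$.

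## 2. Related Literature

Accountability for safety was popularized by Casper (Buterin and Griffith, 2017) and developed by Civit et al. (2021) and Sheng et al. (2021). Earlier, Haeberlen et al. (2007) distinguished faults that can be proved from silence, which can only be suspected.

The closest work is Lewis-Pye et al. (2025), who extend the partially synchronous model of Dwork et al. (1988). We use their model and definitions, and their idea of convicting nodes that are absent for much of a window. Cheng et al. (2026) study nodes that are silent only toward some recipients. Their Tendermint variant names $\lceil n/3\rceil$ culprits when a synchronous view with an honest leader fails, which they show is optimal in that setting, and they aggregate accusations across views when $x<1/2$. They find well-connected nodes by pruning a graph of mutual receipts. We prune in the same way, but jointly over a whole window. The small diameter of such graphs is also used by Wan et al. (2020).

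Several parts of our protocol are familiar. Reading a protocol off a graph of signed messages follows Danezis and Hrycyszyn (2018) and Schett and Danezis (2021). Proposals inherit values as in Paxos (Lamport, 1998), and locks are released as in Tendermint (Buchman et al., 2018). Guo et al. (2019) make progress with a changing connected majority, and Neu et al. (2021) run a majority protocol beneath a finality layer.

HotStuff (Yin et al., 2019) deals with hidden locks by adding a phase with $2\tau+1$ participants, which we cannot afford to wait for. Our layers of acknowledgements resemble the summits of Highway (Kane et al., 2021). Charging each layer to new corrupt nodes is in the spirit of Dolev and Strong (1983) and Lewis-Pye and Roughgarden (2025). We prove everything that our protocol needs.

## 3. Formalizing Accountable Liveness

There are $n=3\tau+1$ nodes with synchronized clocks, known public keys and ideal signatures. Time proceeds in rounds. Before the execution, the adversary corrupts $f$ nodes, which may then behave arbitrarily. We write $H$ for the set of honest nodes. The environment inputs transactions to nodes, and each honest node outputs a log of transactions in every round. As usual, a protocol may not confirm a transaction that nobody has submitted.

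The adversary adaptively declares each round synchronous or asynchronous. A message between honest nodes arrives, at the latest, once $\Delta$ synchronous rounds have passed since it was sent. An execution is *partially synchronous* if all rounds from some unknown round GST onward are synchronous.

A protocol *meets the baseline* if the following hold under partial synchrony with $f\le\tau$:

1. Of any two logs ever output by honest nodes, one is a prefix of the other.
2. A transaction input to all honest nodes eventually enters, and stays in, all their logs.
3. For a transaction input after GST, this takes $O(\Delta)$ rounds in expectation.

**Definition 1** ($x$-Partial Synchrony). Let $g$ be a known function with positive integer values. A partially synchronous execution is *$(\Delta,g,x)$-partially synchronous* if, for every $\Delta'$, among any $g(\Delta')$ consecutive periods of $\Delta'$ rounds, at least a fraction $1-x$ contain only synchronous rounds.

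The protocol designer chooses the period length $\Delta'$. We write $G=g(\Delta')$ and $W=\Delta'G$.

**Definition 2** (Timely-Liveness Violation). There is a *violation at round $T$* if some transaction, input to all honest nodes by round $T-W$, is missing from the round-$T$ logs of more than $\tau$ honest nodes.

Fix $a$ with $\tau<a<n/2$. Call an execution *admissible* if it is $(\Delta,g,x)$-partially synchronous and $f\le a$.

**Definition 3** (Accountable Liveness). A *certificate of guilt* for a node $p$ is a message that no node obtains in any admissible execution in which $p$ is honest. A protocol is *accountably live with sensitivity $\kappa$ and failure probability $\varepsilon$* if the following holds with probability at least $1-\varepsilon$, for every $T$ and every adversary that keeps the execution admissible. If there is a violation at round $T$, then some honest node eventually broadcasts a certificate of guilt for at least $\kappa$ nodes.

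Lewis-Pye et al. write $\tau^{\rm AL}_{\max}$ for $a$ and $\tau^{\rm AL}_{\rm ident}$ for $\kappa$.

**Example 1** (Permanent Silence). Suppose that exactly $\tau+1$ nodes are corrupt and that they never send anything. The other $2\tau$ nodes cannot safely confirm a transaction, and there are only $\tau+1$ nodes to blame.

This gives a standard cap, which we prove in the appendix for completeness.

**Observation 1.** *No protocol that meets the baseline has sensitivity greater than $\tau+1$ with failure probability less than one.*

The question is whether asynchrony lowers this cap. In our notation, Conjecture 1 of Lewis-Pye et al. (2025) asserts that for every $k\ge3$ and $x\ge1/k$, every protocol has
$$\kappa\;\le\;\tau+1-\Big\lfloor\frac{a-\tau-1}{k-2}\Big\rfloor. \tag{1}$$
The next example illustrates where this quantity comes from.

**Example 2** (Rotating Silence). Let $b=\lfloor(a-\tau-1)/(k-2)\rfloor$. Suppose that $\tau+1-b$ nodes are permanently silent, and that $k$ further groups of $b$ nodes take turns being cut off, each for a $k$-th of the window. Only $2\tau$ nodes are in contact at any time. A protocol that needs $2\tau+1$ votes within a short view is therefore stalled. Yet any one group could be honest and suffering from asynchrony, since the other groups and the silent nodes number at most $a$. Only the permanently silent nodes can be convicted.

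To beat (1), a protocol has to keep confirming transactions in Example 2.

## 4. Designing the Protocol

Put
$$h=n-a,\qquad R=\Big\lceil\frac{\tau+1}{2h-n}\Big\rceil .$$
Then $n/2<h\le2\tau$, so any two sets of $h$ nodes intersect.

A *slot* consists of $2\Delta$ rounds. If all rounds of a slot are synchronous, then everything that honest nodes sent up to its first round has arrived when the next slot begins.

A *message* consists of an author, a slot number $s$, a list of transactions and a set of messages called its parents, all signed by the author. Parents are named by hashes, which we also treat as ideal. We consider only well-formed messages. This means that the parents are well formed and have smaller slot numbers, and that if $s>0$, one parent is a message of the same author for slot $s-1$.

We write $\mathrm{past}(m)$ for the set of proper ancestors of $m$, and say that $m$ *sees* them. A finite set $M$ of messages is *closed* if it contains the past of each of its members. A node *forks* in $M$ if $M$ contains two different messages by that node for one slot. Let $F(M)$ be the set of nodes that fork in $M$. If a node does not fork in a closed set, then each of its messages there sees all its earlier ones.

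In the first round of each slot, an honest node signs one message. The message lists the transactions input to the node so far, and sees every message of an earlier slot that the node holds. The node sends it to everyone, together with its past. Votes and locks are never sent explicitly. They are computed from this graph, as follows.

*View* $v$ consists of slots $6v,\dots,6v+5$ and has a leader $L_v$. Even views have round-robin leaders. Odd views have independent, uniformly random leaders, known to all as in Lewis-Pye et al. (2025). In our main result the randomness is used only for item 3 of the baseline, where the input round is taken to be independent of the later leaders.

- An *opening* of view $v$ is a message for slot $6v$. An *echo* of view $v$ is a message for slot $6v+4$.
- A *proposal* of view $v$ is a message of $L_v$ for slot $6v+2$ that sees view-$v$ openings of at least $h$ nodes.
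- A node $z$ *endorses* a proposal $P$ of view $v$ by a view-$v$ echo if that echo is by $z$ and sees $P$, and $P$ sees a view-$v$ opening of $z$.
- $P$ is *backed* in a closed set $M$ if at least $h$ nodes outside $F(M)$ endorse it by echoes in $M$.

The nodes run consensus *instances* $0,1,2,\dots$ in parallel on the same graph. Instance $j$ ignores all proposals of views before $j$. The following notions are defined within each instance.

1. **Certificates.** A proposal is *certified* in $M$ if $M$ contains votes for it by $2\tau+1$ distinct authors.
2. **Values.** Among the proposals that are backed or certified in $\mathrm{past}(P)$, take one of highest view, breaking ties in a fixed way. This is the *source* of $P$, and $P$ has the same *value* as its source. If $P$ has no source, its value is the list of all transactions in $\mathrm{past}(P)$, in a fixed order.
3. **Overriding.** $P$ *overrides* $P'$ if some proposal with the value of $P$, and with view at least that of $P'$, is certified in $\mathrm{past}(P)$.
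4. **Votes.** A message $m$ *votes* for $P$ if two conditions hold. First, $m$ sees $P$ and no other proposal of that view. Second, $P$ overrides every proposal of earlier view and different value to which a message in $\mathrm{past}(m)$, by the author of $m$, commits.
5. **Depth.** A message is *clean* for $P$ if every proposal that it sees, with view at least that of $P$, has the value of $P$. The *$q$-depth* of $P$ in $M$ is $-1$ if $P$ is not certified in $M$, and at least $0$ if it is. It is at least $r+1$ if $M$ contains openings by $q$ distinct authors, each clean for $P$, such that $P$ has $q$-depth at least $r$ in the past of each. The $q$-depth is the largest number so obtained.
6. **Commits.** A message $m$ *commits* to $P$ if it is clean for $P$ and, in $\mathrm{past}(m)$, either the $h$-depth of $P$ is at least $R$ or the $(2\tau+1)$-depth of $P$ is at least $2$.
7. **Decisions.** $M$ *decides* a value if it contains commits by $2\tau+1$ distinct authors to one proposal with that value.

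The value, votes and commits of a message are determined by the message and its past, so the definitions are a recursion on slot numbers. They can be evaluated in polynomial time. Depth can only increase when the closed set grows.

Note that a message may vote for a proposal of an arbitrarily old view. The two alternatives in rule 6 serve different purposes: the first needs only a majority to be present, and the second keeps latency low.

After signing a message $m$, an honest node checks which instances are decided in $\mathrm{past}(m)$. For each instance it stores the first value that it finds decided. Its log is the concatenation of the stored values for instances $0,1,\dots$, up to the first gap, with repeated transactions dropped.

## 5. Results

We begin with the baseline. The lemmas that establish it assume only that few nodes fork, and say nothing about how many are corrupt. This lets us reuse them for the general case.

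### 5.1. At Most One Third Corrupt

**Lemma 1.** *If $M$ is closed and $|F(M)|\le\tau$, then $M$ decides at most one value in each instance.*

*Proof.* Any two sets of $2\tau+1$ nodes share a node outside $F(M)$. Such a node never votes for two proposals of one view. So at most one proposal per view is certified in $M$.

Suppose that $2\tau+1$ authors commit to a proposal $P'$ of view $v$. Then $P'$ is certified. We show by induction on $u\ge v$ that any proposal $P$ of view $u$ certified in $M$ has the value of $P'$. This suffices, because every decided proposal is certified.

The case $u=v$ is done. Let $u>v$, and suppose that the values differ. Some node outside $F(M)$ commits to $P'$ in a message $m$ and votes for $P$ in a message $m'$. If $m'$ is no later than $m$, then $m$ sees $P$ and is not clean for $P'$, which is impossible. So $m'$ sees $m$, and by rule 4, $P$ overrides $P'$. Hence a proposal with the value of $P$ and view in $[v,u)$ is certified in $M$. This contradicts the induction hypothesis. ∎

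**Definition 4** (Connected Set). A set $C$ of at least $h$ nodes is *connected* in a closed set $M$ over an interval of slots if:

- no member forks in $M$;
- every member has a message in $M$ for each slot of the interval;
- whenever $s$ and $s+2$ lie in the interval, every member's message for slot $s+2$ sees every member's message for slot $s$.

A single view with a connected set fixes the value for good.

**Lemma 2.** *Suppose that $C$ is connected in $M$ over slots $6v,\dots,6v+6$, and that $L_v\in C$. Then $M$ contains exactly one proposal $P$ of view $v$, and $P$ is backed in $M$. In each instance $j\le v$, every proposal in $M$ of view at least $v$ has the value of $P$. In instance $v$, this value contains every transaction listed in the view-$v$ opening of a member of $C$.*

*Proof.* The leader has exactly one message $P$ for slot $6v+2$, and it sees the openings of all members. Every member's echo sees $P$. So $P$ is a proposal, endorsed by all of $C$. In instance $v$ it has no source, which gives the last claim.

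Let $P'\in M$ be a proposal of view $u>v$. It sees view-$u$ openings of $h$ nodes, one of which is in $C$. That member's opening sees the view-$v$ echoes of all of $C$. No member of $C$ forks in $\mathrm{past}(P')\subseteq M$, so $P$ is backed in $\mathrm{past}(P')$. The source of $P'$ therefore has view in $[v,u)$. By induction on $u$, it has the value of $P$. ∎

The next lemma is the heart of the construction. It says that no lock, however well hidden, can stand in the way of a backed proposal.

**Lemma 3.** *Let $M$ be closed with $|F(M)|\le\tau$, and fix an instance. Suppose that $P$ is backed in $M$, and that some message in $M$ commits to a proposal $P'$ of earlier view and different value. Then $P$ overrides $P'$.*

The proof is in the appendix. It follows the chain of sources back from $P$, and supposes that $P$ does not override $P'$. At the old end of the chain, the certificate for $P'$ is unknown. In $M$, it lies beneath many layers of acknowledgements. We show that the layers can come to light only one at a time, and that each exposes forks by nodes that were counted as non-forking until then.

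Together, Lemmas 2 and 3 make progress depend only on who has heard from whom.

**Lemma 4.** *In the setting of Lemma 2, suppose also that $|F(M)|\le\tau$. In each instance $j\le v$ the following hold.*

*(a) Every message in $M$ is clean for $P$, and every message in $M$ that sees $P$ votes for it.*

*(b) Let $C'$ be connected in $M$ over slots $6w,\dots,6(w+r)$, with $|C'|\ge q$. Suppose that $P$ is certified in the past of each member's view-$w$ opening. Then $P$ has $q$-depth at least $r$ in the past of each member's view-$(w+r)$ opening.*

*Proof.* Cleanliness and the first condition of rule 4 follow from Lemma 2. The second condition follows from Lemma 3. Part (b) follows by induction on $r$, since each member's opening sees all members' openings of the preceding view, and these are clean. ∎

**Proposition 1.** *The protocol meets the baseline. Moreover, for any $f$, if two honest logs conflict, then $\tau+1$ nodes fork in the union of the pasts from which those logs were computed.*

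*Proof.* Conflicting logs require two decided values in some instance. By Lemma 1, more than $\tau$ nodes then fork. Honest nodes never fork, so safety holds when $f\le\tau$.

Now let $f\le\tau$, and let a transaction be input to all honest nodes by round $t$. Let $v$ be the first view with an honest leader that begins at or after both $t$ and GST. It exists because of the round-robin leaders. Each random leader is honest with probability greater than $2/3$, so for $t\ge\mathrm{GST}$ the expected wait for $v$ is $O(\Delta)$.

Let $M$ consist of the honest messages up to slot $6v+20$ and their pasts. Then $H$ is connected in $M$ over slots $6v,\dots,6v+20$, and $|H|\ge2\tau+1$. Let $P$ be the proposal given by Lemma 2, and consider any instance $j\le v$.

The honest echoes of view $v$ vote for $P$, so $P$ is certified in the past of every honest opening of view $v+1$. By Lemma 4 with $q=2\tau+1$ and $r=2$, the honest openings of view $v+3$ commit to $P$. Every honest message for slot $6v+20$ sees these commits. So each honest node has by then stored a value for every instance up to $v$. By Lemma 1, that value is the value of $P$. In instance $v$ it contains the transaction. ∎

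### 5.2. Any Corrupt Minority

We now describe how nodes are convicted. Put
$$K=2a+2,\qquad \Delta'=12\Delta\,(K+R+2)=O(n\Delta).$$
Any $K$ consecutive views include $a+1$ distinct round-robin leaders, and hence an honest one.

Fix a deadline $T\ge W$. Divide rounds $T-W,\dots,T-1$ into periods $1,\dots,G$ of length $\Delta'$. Let $w_i$ be the first view that begins in period $i$. The *span* of period $i$ consists of slots $6w_i,\dots,6(w_i+K+R+1)$. Every slot of the span begins within the period, and all but possibly the last also end within it.

A *record* for $T$ is a closed set $M$ that contains messages by $a+1$ distinct authors for slots beginning at or after round $T+W$.

Two nodes outside $F(M)$ are *linked* in period $i$ if both have messages in $M$ throughout the span and, for all consecutive slots $s,s+1$ of the span, each one's message for slot $s+1$ sees the other's message for slot $s$. In particular, a node with messages throughout the span is linked to itself.

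**Definition 5** (Roster). A *roster* for a record $M$ is a sequence $C_1,\dots,C_G$ of sets of nodes outside $F(M)$ such that:

- (R1) each member of $C_i$ is linked in period $i$ to at least $h$ members of $C_i$;
- (R2) each nonempty $C_i$ contains the leader of one of the views $w_i,\dots,w_i+K-1$;
- (R3) each node that belongs to some $C_i$ belongs to more than $G/2$ of them.

The termwise union of two rosters is a roster, so there is a largest one. The record *convicts* every node that does not appear in the largest roster.

The largest roster can be found in polynomial time. Start with all non-forking nodes in every $C_i$. Repeatedly delete entries that violate (R1) or (R3), and empty any set that violates (R2). No entry of any roster is ever deleted, and what remains is a roster.

For each $T$, an honest node broadcasts $T$ and the first record for $T$ that it holds, provided that this record convicts someone. This completes the protocol.

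**Lemma 5.** *Let $x<1/2$, and let $M$ be any record for $T$ obtained in an admissible execution. Then the largest roster satisfies $H\subseteq C_i$ for every synchronous period $i$. In particular, no honest node is convicted.*

*Proof.* One of the $a+1$ late messages in $M$ has an honest author. The $W$ rounds starting at $T$ contain a synchronous period, so that message sees every honest message sent before $T$. All of these are therefore in $M$.

Set $C_i=H$ for the synchronous periods and $C_i=\emptyset$ for the others. Honest nodes do not fork, number at least $h$, and are pairwise linked in synchronous periods. So (R1) holds. The choice of $K$ gives (R2). Since at least $(1-x)G>G/2$ periods are synchronous, (R3) holds. ∎

It remains to show that if at most $\tau$ nodes are convicted, then there was no violation. Take a roster whose union $U$ has at least $2\tau+1$ members. Define
$$i_1=\min\{i:\ |C_1\cup\dots\cup C_i|\ge2\tau+1\},$$
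$$i_2=\min\{i\ge i_1:\ |C_{i_1}\cup\dots\cup C_i|\ge2\tau+1\}.$$
By (R3), any set of at least $G/2$ indices covers all of $U$. Hence $i_1-1<G/2$, and so $i_2$ exists. These two indices mark the ends of the two rounds of voting.

**Lemma 6.** *In an admissible execution, take a roster for a record for $T$, with $|U|\ge2\tau+1$. Let a transaction be input to all honest nodes by round $T-W$. Then for every $i\ge i_2$, each honest member of $C_i$ has this transaction in its log at round $T$.*

The proof is in the appendix. The remaining concern is that the sets from $i_2$ onward might contain few honest nodes. A counting argument rules this out.

**Lemma 7.** *Take a roster with $|U|\ge2\tau+1$, and suppose that $|H|\ge h$ and that $H\subseteq C_i$ for more than $G/2$ indices $i$.*

*(a) If $H\not\subseteq C_i$ for every $i\ge i_2$, then $|U|\le4\tau-h$.*

*(b) At most $\tau$ members of $H$ lie outside $C_{i_2}\cup\dots\cup C_G$.*

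*Proof.* Let $V_1$ be the union of the $C_i$ with $i<i_1$, and let $V_2$ be the union of those with $i_1\le i<i_2$. Each has at most $2\tau$ members, and so misses a node of $U$. Therefore each of these two intervals has fewer than $G/2$ indices.

In case (a), all the indices with $H\subseteq C_i$ lie in the two intervals. There are more than $G/2$ of them, so each interval contains one, and $H\subseteq V_1\cap V_2$. The two intervals together have more than $G/2$ indices, so $U=V_1\cup V_2$. Thus $|U|\le4\tau-|H|\le4\tau-h$.

Suppose that (b) fails. Then the hypothesis of (a) holds. The set $C_{i_2}$ is nonempty, so it has at least $h$ members, and $U$ contains at least $\tau+1$ further nodes from $H$. Hence
$$h+\tau+1\le|U|\le4\tau-h.$$
This gives $2h\le3\tau-1<n$, a contradiction. ∎

**Proposition 2.** *Let $n=3\tau+1$ and $\tau<a<n/2$. For every $x<1/2$ and every function $g$, the protocol meets the baseline and is accountably live with sensitivity $\tau+1$, failure probability $0$, and period length $\Delta'=O(n\Delta)$.*

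*Proof.* The baseline is Proposition 1. By Lemma 5, a record together with its deadline is a certificate of guilt for every node that it convicts.

Suppose that there is a violation at round $T$. Since $|H|\ge a+1$, every honest node eventually holds a record for $T$. Suppose that this record convicts at most $\tau$ nodes. Then its largest roster has $|U|\ge2\tau+1$. By Lemma 5, Lemma 7 applies, so all but at most $\tau$ honest nodes belong to some $C_i$ with $i\ge i_2$. By Lemma 6, these nodes have confirmed by round $T$ every transaction that was input to all honest nodes by round $T-W$. This contradicts the violation. ∎

With Observation 1, this determines the optimal sensitivity.

**Corollary 1.** *For all $\tau<a<n/2$ and $x<1/2$, the optimal sensitivity among protocols that meet the baseline is exactly $\tau+1$. Conjecture 1 of Lewis-Pye et al. (2025) is false for every $k\ge3$: inequality (1) fails whenever $1/k\le x<1/2$ and $\tau+k-1\le a<n/2$.*

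Such an $a$ exists as soon as $\tau\ge2k-2$. The range in Corollary 1 is the whole range of interest. Lewis-Pye et al. (2025, Theorems 2 and 3) show that optimally resilient protocols cannot be accountably live for $a\ge n/2$ or for $x\ge1/2$.

**Example 2** (continued). In our protocol, the $2\tau$ nodes that are in contact fix a value and vote for it. When the absent group returns, its votes complete a certificate, and the nodes then present commit. When the next absent group returns, its commits complete a decision. Two changes of the absent group are thus enough, and a window contains at least two. At the deadline, at most one group is still waiting.

## 6. Strengthening the Guarantee

We next consider two ways in which one might ask for more than Proposition 2.

### 6.1. A Deadline for Every Honest Node

Say that there is a *strict violation* at round $T$ if the transaction in Definition 2 is missing from even one honest log. The protocol needs no change to handle this, apart from a threshold.

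**Proposition 3.** *For strict violations, the protocol has sensitivity $2\tau+2-a$ for every $x<1/2$. If $x<1/3$ and $G/2$ is replaced by $2G/3$ in (R3), it has the optimal sensitivity $\tau+1$. In both cases the failure probability is $0$.*

So for $k\ge4$, the failure of (1) does not depend on the allowance for lagging nodes. The first quantity in Proposition 3 equals the right side of (1) at $k=3$.

### 6.2. Shorter Periods

The periods above are long enough to guarantee an honest leader. We can shorten them by relying on the random leaders instead. The price is that convictions become correct with high probability, which is weaker than Definition 3 requires.

**Proposition 4.** *Let $\delta=1/2-x>0$, and take $K=2\lceil\log_2(2/\delta)\rceil$, so that*
$$\Delta'=O\Big(\Delta\Big(\log\frac1\delta+\frac{n}{n-2a}\Big)\Big).$$
*For every $T$ and every adversary that keeps the execution admissible, the following holds with probability at least $1-e^{-\delta G/6}$. No record for $T$ convicts an honest node, and if there is a violation at round $T$, then every record for $T$ convicts at least $\tau+1$ nodes.*

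For fixed $x<1/2$ and fixed $a/n<1/2$, the period length is then $O(\Delta)$.

## 7. Discussion

The loss of sensitivity in earlier protocols comes from abandoning a view when its quorum does not arrive in time. That lets an adversary stall the chain by rotating its silence, so that few nodes are absent for long. Once late votes count, only sustained absence can stall the chain, and sustained absence can be proved. If every node stakes the same amount, an admissible adversary that causes a violation exposes more than a third of the total stake, just as it would by breaking safety.

### 7.1. Accountable Liveness in Practice

We have designed the protocol for ease of verification. Nodes relay the whole message graph and keep every undecided instance open, and we have not tried to reduce either cost. A record also becomes available only about one window after the deadline, so stake must remain locked until then. Finally, as with any certificate under Definition 3, a conviction is only as reliable as the assumptions on $x$ and $a$. If the network is asynchronous for half of a window, an honest node can be convicted.

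### 7.2. Future Directions

We have not determined the optimal sensitivity for strict violations when $1/3\le x<1/2$. It lies between $2\tau+2-a$ and $\tau+1$. We also do not know whether error-free certificates are possible with periods of length $O(\Delta)$ for every corrupt minority. It would be useful to combine our protocol with the selective relaying of Cheng et al. (2026), so that most of its communication is incurred only during an attack.

## Appendix A. Omitted Proofs

### A.1. Proof of Observation 1

Consider a synchronous execution $E$ in which a set $B$ of $\tau+1$ nodes is corrupt and silent. The only input is a transaction $y$, given to the other $2\tau$ nodes in round $0$. We show that none of them ever confirms $y$. There is then a violation with only $\tau+1$ corrupt nodes, which proves the claim.

Suppose that a node $p$ confirms $y$. Split the $2\tau$ nodes into sets $A_1\ni p$ and $A_2$, each of size $\tau$. Consider a second execution in which only $A_2$ is corrupt. The nodes in $A_1$ receive $y$, the nodes in $B$ receive a different transaction $y'$, and all communication between $A_1$ and $B$ is delayed. Toward $A_1$, the nodes in $A_2$ behave as in $E$. Toward $B$, they behave like honest nodes that received $y'$ and never hear from $A_1$.

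Then $p$ confirms a log that contains $y$ but not $y'$. The nodes in $B$ see an execution in which $A_1$ is corrupt and silent and $y$ was never submitted. By liveness, they confirm a log that contains $y'$ but not $y$. Placing GST after both events contradicts safety. ∎

### A.2. Proof of Lemma 3

Let $v$ be the view of $P'$. Since some message in $M$ commits to $P'$, there is a pair $(q,\rho)\in\{(h,R),(2\tau+1,2)\}$ such that $P'$ has $q$-depth at least $\rho$ in $M$. Write $d(N)$ for the $q$-depth of $P'$ in a closed set $N$, and put $e=q+h-n$. Then
$$e\ge1\qquad\text{and}\qquad\rho e\ge\tau+1. \tag{2}$$
For the first pair, this is the definition of $R$. For the second, $\rho e=2(h-\tau)>n-2\tau=\tau+1$.

Suppose that $P$ does not override $P'$. Let $P_0=P$. As long as $P_j$ has a source of view at least $v$, call that source $P_{j+1}$. Views decrease along this sequence, so it ends at some $P_\ell$. Put $M_0=M$ and $M_{j+1}=\mathrm{past}(P_j)$, so that
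$$M_0\supseteq M_1\supseteq\dots\supseteq M_{\ell+1}.$$

Every $P_j$ has view at least $v$ and has the value of $P$, which differs from that of $P'$. For $j\ge1$, the proposal $P_j$ is not certified in $M_j\subseteq\mathrm{past}(P)$, since otherwise $P$ would override $P'$. Being a source, it is therefore backed in $M_j$. By hypothesis, $P_0$ is backed in $M_0$ as well. For each $j\le\ell$, choose a set $S_j$ of $h$ nodes outside $F(M_j)$ that endorse $P_j$ by echoes in $M_j$.

Finally, $P'$ is not certified in $M_{\ell+1}$, since otherwise $P_\ell$ would have a source of view at least $v$. Thus
$$d(M_0)\ge\rho,\qquad d(M_{\ell+1})=-1. \tag{3}$$

*Claim.* If $N\supseteq M_j$ is closed and $d(N)\ge d(M_{j+1})+2$, then at least $e$ members of $S_j$ fork in $N$.

To see this, put $r=d(M_{j+1})+1\ge0$. Since $d(N)\ge r+1$, the set $N$ contains openings by $q$ distinct authors, each clean for $P'$ and each with depth at least $r$ in its past. At least $e$ of these authors lie in $S_j$. Let $z$ be one of them, let $o$ be its opening, and let $u$ be the view of $P_j$. Suppose that $z$ does not fork in $N$. There are two cases.

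- The view of $o$ is at most $u$. Then $o$ either is the view-$u$ opening of $z$ or is seen by it. That opening lies in $M_{j+1}$, because $z$ endorses $P_j$. So $\mathrm{past}(o)\subseteq M_{j+1}$, and $d(M_{j+1})\ge r$. This contradicts the choice of $r$.
- The view of $o$ is greater than $u$. Then $o$ sees the view-$u$ echo of $z$, which lies in $M_j\subseteq N$ and sees $P_j$. So $o$ is not clean for $P'$, again a contradiction.

This proves the claim.

No member of $S_j$ forks in $M_j$. So the claim with $N=M_j$ gives $d(M_j)\le d(M_{j+1})+1$. By (3), for each $r\in\{0,\dots,\rho\}$ there is therefore an index $j_r$ with
$$d(M_{j_r})=r,\qquad d(M_{j_r+1})=r-1.$$
The sets $M_j$ are nested and depth is monotone, so $M_{j_0}\subseteq M_{j_1}\subseteq\dots\subseteq M_{j_\rho}$.

For $r<\rho$, apply the claim with $j=j_r$ and $N=M_{j_{r+1}}$. At least $e$ members of $S_{j_r}$ fork in $M_{j_{r+1}}$, and none of them forks in $M_{j_r}$. Hence
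$$|F(M_{j_{r+1}})|\ge|F(M_{j_r})|+e.$$
Summing over $r$ and using (2) gives $|F(M)|\ge\rho e\ge\tau+1$. This is a contradiction. ∎

### A.3. Proof of Lemma 6

Let $M$ be the record. The nodes of $U$ do not fork in $M$, so $|F(M)|\le\tau$. Throughout, we consider only indices $i$ for which $C_i$ is nonempty.

*Each $C_i$ is connected over its span.* By (R1), $|C_i|\ge h$. Any two members $p,p'$ are each linked to more than $n/2$ nodes, so they are linked to a common node $z$. The message of $p'$ for slot $s+2$ sees that of $z$ for slot $s+1$, which sees that of $p$ for slot $s$.

*Information passes between periods.* Let $i<i'$, and choose $z\in C_i\cap C_{i'}$. The last message of $z$ in span $i$ sees the view-$(w_i+K+R)$ openings of all members of $C_i$. The view-$w_{i'}$ opening of $z$ sees that message. Since $C_{i'}$ is connected, we obtain:

> $(*)$ From slot $6w_{i'}+2$ onward, every message of a member of $C_{i'}$ sees the view-$(w_i+K+R)$ openings of all members of $C_i$, and hence all their earlier messages.

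*The value is fixed.* Let $i_0$ be the first index with $C_{i_0}$ nonempty. By (R2), some view $v\in[w_{i_0},w_{i_0}+K-1]$ has its leader in $C_{i_0}$. Lemmas 2 and 4 apply to this view, and we let $P$ be its proposal. Since $|C_{i_0}|\ge h>a$, this set has an honest member. That member's view-$v$ opening was signed no earlier than round $T-W$, so it lists the transaction. Hence the value of $P$ in instance $v$ contains the transaction.

Fix any instance $j\le v$.

*First round of voting.* For every $i\ge i_0$, the view-$(w_i+K-1)$ echo of each member of $C_i$ sees $P$. For $i=i_0$ this follows from connectedness, and for $i>i_0$ it follows from $(*)$. By Lemma 4(a), all these echoes vote for $P$.

By connectedness and $(*)$, the view-$(w_i+K)$ opening of each member of $C_i$ sees such votes from all of $C_1\cup\dots\cup C_i$. For $i\ge i_1$, it follows that $P$ is certified in the past of each of these openings.

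*Second round of voting.* Let $i\ge i_1$. Apply Lemma 4(b) to $C_i$, with $q=h$, $w=w_i+K$ and $r=R$. Together with Lemma 4(a), it shows that the view-$(w_i+K+R)$ opening of each member of $C_i$ commits to $P$.

By connectedness and $(*)$, the last message of each member of $C_i$ in span $i$ sees such commits from all of $C_{i_1}\cup\dots\cup C_i$. For $i\ge i_2$, the past of that message therefore decides the value of $P$.

An honest member of $C_i$ signs this message before round $T$. By then it has stored a value for every instance $j\le v$. All its earlier messages lie in $M$, so by Lemma 1 each stored value is the value of $P$ in that instance. Its log therefore contains the transaction. ∎

### A.4. Proof of Proposition 3

First let $x<1/2$. Suppose that there is a strict violation at round $T$, and consider the largest roster of a record for $T$. If $|U|\ge2\tau+1$, then Lemma 6 shows that $H\not\subseteq C_i$ for every $i\ge i_2$. By Lemmas 5 and 7(a), $|U|\le4\tau-h$. The same inequality holds if $|U|\le2\tau$, because $h\le2\tau$. The number of convicted nodes is thus at least
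$$n-(4\tau-h)=2\tau+2-a.$$

Now let $x<1/3$, and use the stronger form of (R3). More than $2G/3$ periods are synchronous, so the proof of Lemma 5 still applies. Lemma 6 also applies, since every roster in the new sense is one in the old sense.

Suppose that $|U|\ge2\tau+1$. Each of the intervals $[1,i_1)$ and $[i_1,i_2)$ misses a node of $U$, and so has fewer than $G/3$ indices. Hence some synchronous period $i$ satisfies $i\ge i_2$. For this period $H\subseteq C_i$, so by Lemma 6 there is no strict violation. A strict violation therefore forces $|U|\le2\tau$, which means at least $\tau+1$ convictions. Optimality follows from Observation 1, since every violation is a strict violation. ∎

### A.5. Proof of Proposition 4

The views $w_i,\dots,w_i+K-1$ include $K/2$ random leaders. The corrupt set is fixed in advance, so these leaders are all corrupt with probability at most $2^{-K/2}\le\delta/2$. These events are independent across periods. By the Chernoff bound, they occur in fewer than $\delta G$ periods, except with probability at most $e^{-\delta G/6}$.

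Outside this exceptional event, more than $(1-x)G-\delta G=G/2$ periods are synchronous and have an honest leader among their first $K$ views. Taking $C_i=H$ for these periods, and $C_i=\emptyset$ for the others, gives a roster as in Lemma 5. So no honest node is convicted, and the hypothesis on $H$ in Lemma 7 holds for the largest roster.

Lemmas 6 and 7 do not depend on the value of $K$. The proof of Proposition 2 therefore applies to every record for $T$. The bound on $\Delta'$ follows from $R=\lceil(\tau+1)/(n-2a)\rceil$. ∎
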